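\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\E}{\mathbb{E}}
\newcommand{\lE}{\mathbb{E}^{\log}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\hZ}{\widehat{\mathbb{Z}}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\Vert #1\Vert}
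\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Which ergodic weights are good for the Erd\H{o}s discrepancy problem?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frantzikinakis proved that a non-null, totally ergodic sequence of zero entropy is a good weight for the Erd\H{o}s discrepancy problem if its self-correlations vanish. We drop the assumption on the correlations: a totally ergodic sequence of zero entropy is a good weight unless it has bounded partial sums after a change on a set of logarithmic density zero. For typical sample paths of totally ergodic stationary processes, of any entropy, being good is equivalent to having unbounded partial sums. We also treat weights with rational spectrum, where all obstructions come from pretentious multiplicative functions. In particular, Beatty sequences and the squarefree numbers give good weights, and we answer two questions of Frantzikinakis.
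\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $\S$ be the unit circle and $\U$ the closed unit disc. Following \cite{F}, a sequence $w\colon\N\to\U$ is a \emph{good weight} if
$$
\sup_{d,n\in\N}\Big|\sum_{k=1}^n a(dk)\,w(k)\Big|=+\infty\quad\text{for every } a\colon\N\to\S .
$$
Otherwise we call it \emph{bad}. Tao's solution of the Erd\H{o}s discrepancy problem \cite{T1} says that $w=1$ is good. The main result of \cite{F} is the following (the terminology is recalled in Section~\ref{SS:notation}).

\begin{theorem}[{Frantzikinakis \cite[Theorem 1.4]{F}}]\label{T:F}
Every non-null, totally ergodic sequence $w\colon\N\to\U$ with zero entropy and vanishing self-correlations is a good weight.
\end{theorem}

This does not apply to $w=1$, or to any other weight with non-zero mean. The case of non-zero mean was left open even for weights such as $\phi(k^2\alpha)$ \cite[Problem 2]{F}. So was the question of whether total ergodicity is needed.

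There is one evident source of bad weights. Let $\CM$ be the compact group of completely multiplicative functions $f\colon\N\to\S$. If $fw$ has bounded partial sums for some $f\in\CM$, then $w$ is bad. We determine to what extent this is the only source among ergodic weights. For totally ergodic weights of zero entropy it is, up to sets of density zero, and only $f=1$ is needed. Finite rational spectrum brings in modified Dirichlet characters. For infinite rational spectrum the statement is false, but it holds in mean square.

\subsection{Results for structured weights}
Throughout, $\bN=([N_l])_{l\in\N}$ is a sequence of intervals with $N_l\to\infty$.

\begin{definition}
A subset of $\N$ is \emph{negligible along $\bN$} if its logarithmic density along $\bN$ is zero. A bounded sequence $w$
\begin{itemize}
\item has \emph{essentially bounded sums along $\bN$} if it agrees, outside such a set, with a sequence that has bounded partial sums;
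\item is \emph{recurrent} if for all $q,H\in\N$ and $\varepsilon>0$ the set of $n\in q\N$ with $\max_{h\in[H]}|w(n+h)-w(h)|<\varepsilon$ has positive lower logarithmic density.
\end{itemize}
When no $\bN$ has been fixed, we take $\bN=([N])_{N\in\N}$.
\end{definition}

\begin{theorem}\label{T:TE}
Let $w\colon\N\to\U$ be totally ergodic with zero entropy. Then $w$ is a good weight unless it has essentially bounded sums. If $w$ is also recurrent, then it is a good weight if and only if its partial sums are unbounded.
\end{theorem}

This contains both Tao's theorem and Theorem~\ref{T:F}, since in both cases the mean square of $\sum_{h=1}^Hw(n+h)$ is unbounded in $H$. Without recurrence one has to allow a negligible set: the indicator function of the powers of $2$ is a bad weight.

Theorem~\ref{T:TE} comes from a result that allows rational spectrum and uses only one sequence of intervals. Let $\hZ=\prod_p\Z_p$, let $T$ be the shift on $\U^\Z$, and put
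$$
Y:=\U^\Z\times\hZ,\qquad S(y,\xi):=(Ty,\xi+1).
$$

\begin{definition}
If the weak-star limit $\nu:=\lE_{n\in\bN}\,\delta_{S^n(w,0)}$ exists, we call $(Y,\nu,S)$ the \emph{extended system} of $w$ along $\bN$. Its first marginal $\nu_0$ gives the Furstenberg system of $w$ along $\bN$. A prime $p$ is \emph{exceptional} if at least one of the following holds:
\begin{itemize}
\item[(E1)] $e(1/p^k)$ is an eigenvalue of $(\U^\Z,\nu_0,T)$ for every $k\in\N$;
\item[(E2)] $\lE_{n\in\bN}|w(p^kn)|^2=0$ for some $k\in\N$.
\end{itemize}
\end{definition}

A \emph{modified character} is an element of $\CM$ that agrees with a Dirichlet character on all but finitely many primes.

\begin{theorem}\label{T:main}
Let $w\colon\N\to\U$ be a bad weight whose extended system along $\bN$ is ergodic and has zero entropy.
\begin{enumerate}
\item There exist $f\in\CM$ and a Dirichlet character $\chi$, with $f(p)=\chi(p)$ for every non-exceptional prime $p$, such that
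\begin{equation}\label{E:main}
\sum_p\frac{|f(p)-\chi(p)|^2}{p}<\infty\quad\text{and}\quad
\sup_{H\in\N}\ \lE_{n\in\bN}\Big|\sum_{h=1}^H(fw)(n+h)\Big|^2<\infty.
\end{equation}
\item If no prime is exceptional, then $w$ has essentially bounded sums along $\bN$.
\item If $(\U^\Z,\nu_0,T)$ has finitely many rational eigenvalues, then $fw$ has essentially bounded sums along $\bN$ for some modified character $f$.
\end{enumerate}
If $w$ is recurrent, then in {\rm(ii)} and {\rm(iii)} the partial sums themselves are bounded.
\end{theorem}

\begin{remarks}
$\bullet$ For recurrent weights, (ii) and (iii) thus give necessary and sufficient conditions for being bad. For example, a weight of period $q$ with $w(q)\neq0$ is good if and only if its mean is non-zero.

$\bullet$ Both kinds of exceptional primes matter in (ii). For (E2) consider the bad weight $\one_{3\nmid k}$, and for (E1) see Theorem~\ref{T:examples}(i).
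\end{remarks}

The first part of the next corollary solves \cite[Problem 2]{F}.

\begin{corollary}\label{C:examples}
Let $\phi\colon\T\to\U$ be Riemann integrable and $\alpha$ be irrational.
\begin{enumerate}
\item If $\int|\phi|\neq0$ and $P\in\R[t]$ has an irrational coefficient in some degree at least $2$, then $(\phi(P(k)))_{k\in\N}$ is a good weight.
\item If $\int\phi\neq0$, then $(\phi(k\alpha))_{k\in\N}$ is a good weight. In particular, so is the indicator function of any Beatty sequence with irrational slope greater than $1$.
\item If $I\subset\T$ is a half-open interval with $0<|I|<1$, then $(\one_I(k\alpha)-|I|)_{k\in\N}$ is a good weight if and only if $|I|\notin\Z+\Z\alpha$.
\item The indicator function of the squarefree numbers is a good weight.
\end{enumerate}
\end{corollary}

Next we rule out three natural strengthenings. Total ergodicity cannot be deleted from Theorem~\ref{T:F}, which answers the question raised after that theorem in \cite{F}. The mean square in \eqref{E:main} cannot be replaced by a uniform bound. Lastly, ergodicity cannot be deleted from Theorem~\ref{T:main}.

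\begin{theorem}\label{T:examples}
For each of the following properties there is a bad weight $w$ that has it.
\begin{enumerate}
\item We have $|w|=1$, the self-correlations of $w$ vanish, and $w$ has a unique extended system, which is ergodic with zero entropy.
\item The weight $w$ has a unique extended system, isomorphic to the rotation by $1$ on $\hZ$, and there is no $f\in\CM$ for which $fw$ has essentially bounded sums.
\item The extended system of $w$ along some $\bN$ has zero entropy, and \eqref{E:main} fails for all $f\in\CM$ and all $\chi$.
\end{enumerate}
\end{theorem}

\subsection{Results for random weights}
The entropy assumption is also needed for individual weights, as explained in \cite{F}. For typical sample paths of a stationary process it is not. The random weights studied in \cite{F} were independent, whereas here we make no mixing assumption.

\begin{theorem}\label{T:random}
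Let $(X_k)_{k\in\N}$ be an ergodic stationary process with values in $\U$. Almost surely the sequence $w=(X_k)_{k\in\N}$ is recurrent and has a unique extended system, with $\nu_0$ the two-sided law of the process, and if $w$ is bad then all conclusions of Theorem~\ref{T:main} hold. In particular, if the process is totally ergodic, then almost surely
$$
(X_k)_{k\in\N}\text{ is a good weight}\iff\sup_{n\in\N}|X_1+\cdots+X_n|=+\infty.
$$
\end{theorem}

\subsection{Proof strategy and earlier work}
As in \cite{T1,F}, we begin with the Polymath5 reduction of $a$ to a random element $f$ of $\CM$. We do not split into pretentious and non-pretentious cases. Instead we show that the correlations of $f$, conditioned on the position of $n$ in $\hZ$, are a mixture of white noise and of correlations of homogeneous functions $g$ on $\hZ$ (Proposition~\ref{P:structure}). This step adapts the entropy decrement argument of Tao \cite{T2} and the proof of the structure theorem of Tao and Ter\"av\"ainen \cite{TT}.

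The results of Frantzikinakis and Host \cite{FH1,FH2} imply that $f$ and $w$ interact only through $\hZ$. Hence, for a bad weight, the product of $w$ with one of the functions $g$ is a coboundary. Now a non-trivial character of $\Q_p^\times$ oscillates equally at all scales around $0$, while a transfer function is almost invariant under small $p$-adic translations. Comparing the two shows that $g$ is trivial at every non-exceptional prime (Proposition~\ref{P:local}).

This last step takes the place of the analysis of modified characters in \cite{T1}. It is related in spirit to the rotation trick of Klurman, Mangerel, Pohoata, and Ter\"av\"ainen \cite{KMPT}. Apart from \cite{F,T1}, the closest earlier results concern multiplicative $a$ and specific weights. Bazin, Pylaiev, and Tyrrell \cite{BPT} treat the weights $e(k\alpha)$, and sums of multiplicative functions over squarefree numbers are shown to be unbounded in \cite{A,KMPT,BPT}.

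\subsection{An open problem}
The example in Theorem~\ref{T:examples}(iii) is only shown to have zero entropy along one sequence of intervals. We have not been able to settle the following.

\begin{problem}
Let $w$ be a non-null bad weight all of whose Furstenberg systems have zero entropy. Does \eqref{E:main} hold for some $f$, $\chi$, and $\bN$?
\end{problem}

A positive answer, applied to $(-1)^k\lambda(k)$ and combined with \cite{T2}, would show that the Liouville function $\lambda$ has a Furstenberg system of positive entropy. We know of no published proof of this.

\subsection{Notation}\label{SS:notation}
We write $[N]=\{1,\ldots,N\}$, $e(t)=e^{2\pi it}$, and $\T=\R/\Z$. The letter $p$ denotes a prime and $v_p$ the $p$-adic valuation. The symbols $\E_{n\in[N]}$ and $\lE_{n\in[N]}$ denote averages with weights $1$ and $1/n$, and $\lE_{n\in\bN}:=\lim_l\lE_{n\in[N_l]}$. Averages over $\N$ or over infinite sets of primes are the corresponding limits.

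A sequence $w$ is \emph{non-null} if $\liminf_N\lE_{n\in[N]}|w(n)|^2>0$. Its \emph{self-correlations} are the averages $\lE_{n\in\N}w(n+h)\overline{w(n)}$, $h\in\N$. It is \emph{totally ergodic}, or has \emph{zero entropy}, if all its Furstenberg systems have this property. Sequences are extended from $\N$ to $\Z$ arbitrarily.

We give $\hZ$ its Haar probability measure $m_{\hZ}$, also written $d\xi$, and denote the coordinates of $\xi$ by $\xi_p$. The additive group $\Z_p$ is embedded in $\hZ$ with all other coordinates zero. For $\alpha\in\Q$, the character $e(\alpha\xi)$ of $\hZ$ is the continuous extension of $n\mapsto e(\alpha n)$. An eigenvalue or eigenfunction is \emph{rational} if the eigenvalue is a root of unity.

\section{Reduction to homogeneous functions}

\subsection{Reduction to multiplicative functions}
The next statement is \cite[Proposition 2.5]{F} combined with the triangle inequality.

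\begin{proposition}\label{P:reduction}
If $w$ is bad, then there are a Borel probability measure $\sigma$ on $\CM$ and $C>0$ such that for all $n,H\in\N$,
\begin{equation}\label{E:sigma}
\int\Big|\sum_{h=1}^H(fw)(n+h)\Big|^2\,d\sigma(f)\leq C.
\end{equation}
\end{proposition}

\subsection{Homogeneous functions}
Consider the multiplicative semigroup $\Sigma:=\{ku\colon k\in\N,\ u\in\hZ^\times\}\subset\hZ$. It generates the locally compact group $\Gamma:=\Q^+\times\hZ^\times$ of finite ideles. Every continuous character $\theta\colon\Gamma\to\S$ has the form $\theta(s)=\prod_p\theta_p(s_p)$. Here $\theta_p$ is a character of $\Q_p^\times$ that is trivial on $1+p^c\Z_p$ for some $c\in\N$. All but finitely many $\theta_p$ are \emph{unramified}, that is, trivial on $\Z_p^\times$. We put $\theta_{\leq x}(\xi):=\prod_{p\leq x}\theta_p(\xi_p)$, a function that is defined and continuous outside a closed null subset of $\hZ$.

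\begin{definition}
A function $g\in L^2(\hZ)$ is \emph{$\theta$-homogeneous} if for every $s\in\Sigma$ we have $g(s\xi)=\theta(s)g(\xi)$ for almost every $\xi$.
\end{definition}

\begin{lemma}\label{L:hom}
Let $g$ be $\theta$-homogeneous.
\begin{enumerate}
\item For every $p$, the function $g(\xi)\overline{\theta_p(\xi_p)}$ does not depend on $\xi_p$. Moreover, $|g|$ is constant, and if $\theta_p=1$ for all $p>x$, then $g$ is a constant multiple of $\theta_{\leq x}$.
\item If $|g|=1$, then $\sum_p|1-\theta_p(p)|^2/p<\infty$, and $c_x\theta_{\leq x}\to g$ in $L^2$ as $x\to\infty$, for some constants with $|c_x|\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write the function as $\gamma(\xi_p,\xi')$. By homogeneity and Fubini's theorem, $\gamma(\eta,\xi')=\gamma(\eta\eta',\xi')=\gamma(\eta',\xi')$ for almost all $\eta,\eta'\in\Z_p$ and $\xi'$. The other two claims follow from Kolmogorov's zero-one law.

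(ii) Let $c_x:=\int g\,\overline{\theta_{\leq x}}\,d\xi$. By (i), $c_x\theta_{\leq x}$ is the conditional expectation of $g$ given $(\xi_p)_{p\leq x}$. So it converges to $g$, and $|c_x|\to1$. Also $c_x=c_{x'}\prod_{x<p\leq x'}\int_{\Z_p}\theta_p$ for $x'>x$, whence $\prod_{p>x}|\int_{\Z_p}\theta_p|>0$ for large $x$. For unramified $\theta_p$, summing a geometric series gives
$$
\Big|\int_{\Z_p}\theta_p\Big|^{-2}=1+\frac{p\,|1-\theta_p(p)|^2}{(p-1)^2},
$$
and the claim follows.
\end{proof}

\subsection{The entropy decrement argument}
We use the following stationary form of an argument from \cite{T2,TT}.

\begin{lemma}\label{L:entropy}
Let $\mu$ be an $S$-invariant probability measure on $Y$, let $A_1,A_2\in L^\infty(\mu)$, and let $h\in\N$. Then $\lE_p|\Delta_p|=0$, where
$$
\Delta_p:=\int(A_1\circ S^{ph})\,A_2\,(p\one_{p\mid\xi}-1)\,d\mu.
$$
\end{lemma}

\begin{proof}
The second marginal of $\mu$ is $m_{\hZ}$, so $\int|p\one_{p\mid\xi}-1|\,d\mu\leq2$. By uniform approximation we may therefore assume that $A=(A_1,A_2)$ takes finitely many values, all in $\U^2$. Put
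$$
L_j:=2^{j+2}h,\qquad Z_j:=(A\circ S^n)_{0\leq n<L_j},\qquad \eta_j:=(\xi\bmod p)_{p\leq2^j}.
$$
Write $\mathbf H$ for Shannon entropy. For $2^j<p\leq2^{j+1}$, let $I_p$ be the mutual information of $Z_j$ and $\xi\bmod p$. We have
$$
\tfrac12\mathbf H(Z_{j+1}\mid\eta_{j+1})\leq\mathbf H(Z_j\mid\eta_{j+1})\leq\mathbf H(Z_j\mid\eta_j)-\sum_{2^j<p\leq2^{j+1}}I_p.
$$
The first inequality holds because $Z_{j+1}=(Z_j,Z_j\circ S^{L_j})$ and $S$ permutes the level sets of $\eta_{j+1}$. The second follows from the chain rule and the independence of the residues $\xi\bmod p$. Dividing by $L_j$ and telescoping gives $\sum_pI_p/p<\infty$.

For $p$ as above and $r\in\Z/p\Z$, let
$$
\Psi(Z_j,r):=\sum_{n=0}^{p-1}\one_{p\mid r+n}\,(A_1\circ S^{n+ph})\,(A_2\circ S^n).
$$
At most one term is non-zero, so $|\Psi|\leq1$. By invariance, $\Delta_p$ is the difference between the integrals of $\Psi$ against the joint law of $(Z_j,\xi\bmod p)$ and against the product of its marginals. Pinsker's inequality gives $|\Delta_p|^2\leq2I_p$, and the lemma follows from the Cauchy--Schwarz inequality.
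\end{proof}

\subsection{Correlations of a random multiplicative function}

\begin{proposition}\label{P:structure}
Let $\sigma$ be a probability measure on $\CM$, and suppose that the weak-star limit
$$
\mu:=\lim_{l\to\infty}\int\lE_{n\in[N_l]}\,\delta_{S^n(f,0)}\,d\sigma(f)
$$
exists. Then there are a measure space $(\Omega,\tau)$ with $\tau(\Omega)\leq1$, and a jointly measurable family of $\theta_\omega$-homogeneous functions $g_\omega\colon\hZ\to\S$, $\omega\in\Omega$, such that for all $h,h'\in\Z$,
\begin{equation}\label{E:structure}
\E_\mu\big(y(h)\overline{y(h')}\mid\xi\big)=\int g_\omega(\xi+h)\,\overline{g_\omega(\xi+h')}\,d\tau(\omega)+(1-\tau(\Omega))\,\one_{h=h'}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the rational part.} Let $\CH$ be the space of $S$-invariant functions in $L^2(\mu)$. These functions are independent of $\xi$, since the rotation on $\hZ$ is ergodic. Every rational eigenfunction is an element of $\CH$ times a character $e(\alpha\xi)$. Write $y(0)=F'+F''$, where
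$$
F'=\sum_{\alpha\in\Q/\Z}G_\alpha\,e(\alpha\xi),\qquad G_\alpha\in\CH,
$$
and $F''$ is orthogonal to all rational eigenfunctions. The same series defines an element $G$ of $L^2(\hZ;\CH)$ of norm at most $1$. For $h,q\in\N$ and $r,t\in\hZ$ put
\begin{align*}
c(h;r,q)&:=q\int y(h)\overline{y(0)}\,\one_{\xi\equiv r\,(q)}\,d\mu,\\
c'(t;r,q)&:=q\int\langle G(\xi+t),G(\xi)\rangle\,\one_{\xi\equiv r\,(q)}\,d\xi.
\end{align*}
The function $c'$ is continuous in $t$. Multiplication by $\one_{\xi\equiv r\,(q)}$ preserves the closed span of the rational eigenfunctions, so
$$
c(h;r,q)-c'(h;r,q)=q\,\langle F''\circ S^h,F''\one_{\xi\equiv r\,(q)}\rangle.
$$
As a function of $h$, this is the Fourier transform of a complex measure on $\T$ with no atoms at rational points. By Vinogradov's theorem, for irrational $x$ the sequence $e(px)$ has mean zero over the primes in any reduced residue class. Hence, for $u\in\hZ^\times$ and $h,Q\in\N$,
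\begin{equation}\label{E:vino}
\lE_{p\equiv u\,(Q)}\big(c(ph;r,q)-c'(ph;r,q)\big)=0.
\end{equation}

\emph{Step 2: dilation invariance.} We have $f(kn+kh)\overline{f(kn)}=f(n+h)\overline{f(n)}$ for $f\in\CM$. Since our averages are logarithmic, this gives
\begin{equation}\label{E:dilation}
c(kh;kr,kq)=c(h;r,q),\qquad k\in\N.
\end{equation}
Let $u\in\hZ^\times$, and apply Lemma~\ref{L:entropy} with $A_1=y(0)$ and $A_2=q\,\overline{y(0)}\,\one_{\xi\equiv ur\,(q)}$. For $p\equiv u\pmod q$ we have
$$
\Delta_p=c(ph;pr,pq)-c(ph;ur,q)=c(h;r,q)-c(ph;ur,q).
$$
Together with \eqref{E:vino}, this shows that $c(h;r,q)=\lE_{p\equiv u\,(Q)}c'(ph;ur,q)$ whenever $q\mid Q$. Letting $Q\to\infty$ through the factorials and using continuity, we get
\begin{equation}\label{E:units}
c(h;r,q)=c'(uh;ur,q),\qquad h\in\N,\ u\in\hZ^\times.
\end{equation}
The case $u=1$ says that
\begin{equation}\label{E:condG}
\E_\mu\big(y(h)\overline{y(0)}\mid\xi\big)=\langle G(\xi+h),G(\xi)\rangle,\qquad h\in\N.
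\end{equation}
Let $s=ku\in\Sigma$. By \eqref{E:dilation} and \eqref{E:units}, $c'(st;sr,kq)=c'(t;r,q)$ for $t\in\N$, and by density for all $t\in\hZ$. In other words, $\langle G(s\xi+st),G(s\xi)\rangle$ and $\langle G(\xi+t),G(\xi)\rangle$ have the same integral over every residue class. They are therefore equal for almost every $\xi$, and Fubini's theorem gives
\begin{equation}\label{E:kernel}
\langle G(s\xi'),G(s\xi)\rangle=\langle G(\xi'),G(\xi)\rangle\quad\text{for almost all }(\xi,\xi').
\end{equation}

\emph{Step 3: diagonalization.} Let $\CH_0$ be the closure of $\{\int\varphi\,G\,d\xi\colon\varphi\in L^2(\hZ)\}$. This separable space contains $G(\xi)$ for almost every $\xi$. By \eqref{E:kernel}, the map $\int\varphi(\xi)G(\xi)\,d\xi\mapsto\int\varphi(\xi)G(s\xi)\,d\xi$ extends to an isometry $U_s$ of $\CH_0$ into itself, and $U_sG(\xi)=G(s\xi)$ almost everywhere. We have $U_sU_{s'}=U_{ss'}$, and $u\mapsto U_u$ is strongly continuous on $\hZ^\times$.

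Take the inductive limit of copies of $\CH_0$ indexed by $k\in\N$, with connecting maps $U_{k'/k}$ for $k\mid k'$. On this larger separable Hilbert space the $U_s$ extend to a continuous unitary representation of $\Gamma$. By the spectral theorem we may identify the space with some $L^2(\Omega,\tau_0)$, in such a way that $U_s$ is multiplication by $\theta_\omega(s)$, for characters $\theta_\omega$ of $\Gamma$.

Represent $G$ by a jointly measurable function $(\omega,\xi)\mapsto\tilde g_\omega(\xi)$. For almost every $\omega$, the identity $\tilde g_\omega(s\,\cdot)=\theta_\omega(s)\tilde g_\omega$ holds in $L^2(\hZ)$ for all $s$ in a countable dense subset of $\Sigma\subset\Gamma$, and so by continuity for all $s\in\Sigma$. By Lemma~\ref{L:hom}, $|\tilde g_\omega|$ is a constant $\rho(\omega)$. Discard the $\omega$ with $\rho(\omega)=0$, and put $g_\omega:=\tilde g_\omega/\rho(\omega)$ and $d\tau:=\rho^2d\tau_0$. Then $\tau(\Omega)=\norm{G}^2\leq1$.

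For $h\neq h'$, \eqref{E:structure} follows from \eqref{E:condG} by invariance and conjugation. For $h=h'$ both sides equal $1$.
\end{proof}

\section{Tools from ergodic theory}

\subsection{Symmetries of extended systems}
For $t\in\hZ$ let $R_t(y,\xi):=(y,\xi+t)$. These maps commute with $S$.

\begin{lemma}\label{L:symmetry}
Let $(Y,\nu,S)$ be an extended system.
\begin{enumerate}
\item If $k\geq0$ and $e(1/p^{k+1})$ is not an eigenvalue of $(\U^\Z,\nu_0,T)$, then $R_t$ preserves $\nu$ for every $t\in p^k\Z_p$.
\item If $\nu_0$ is totally ergodic, then $\nu=\nu_0\times m_{\hZ}$, and $\nu$ is ergodic.
\end{enumerate}
\end{lemma}

\begin{proof}
The measure $\nu$ is determined by the integrals of the functions $B_0(y)e(\alpha\xi)$, with $B_0$ continuous and $\alpha\in\Q$. The function $\E_\nu(e(\alpha\xi)\mid y)$ is either zero or a bounded eigenfunction with eigenvalue $e(\alpha)$.

In case (i) it is zero if $p^{k+1}$ divides the denominator of $\alpha$, since otherwise one of its powers would have eigenvalue $e(1/p^{k+1})$. For all other $\alpha$ we have $e(\alpha t)=1$. So $R_t$ changes none of the integrals. In case (ii) it is zero for all $\alpha\notin\Z$. So $\nu$ is a product of two ergodic systems whose only common eigenvalue is $1$.
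\end{proof}

Note also that $\nu$ and $\nu_0$ have the same entropy, since $\nu$ joins $\nu_0$ with a rotation.

\subsection{Disjointness properties}

\begin{theorem}[Frantzikinakis, Host \cite{FH1,FH2}]\label{T:FH}
Let $\varrho$ be a joining of a Furstenberg system $X$ of a multiplicative function $f\colon\N\to\U$ with an ergodic system $X'$ of zero entropy. If $B\in L^\infty(X')$ is orthogonal to all rational eigenfunctions, then $\int F\otimes B\,d\varrho=0$ for every $F\in L^\infty(X)$.
\end{theorem}

This form is obtained as follows. By \cite[Theorem 1.5]{FH2}, after passing to an extension of $X$ and lifting $\varrho$, we may assume that $X$ has no irrational spectrum and that its ergodic components are products of infinite-step nilsystems and Bernoulli systems. Then \cite[Proposition 3.12(i)]{FH1} says that the integral vanishes if $F$ is orthogonal to the rational Kronecker factor. The component of $F$ in that factor also contributes zero, because its spectral measure is singular to that of $B$.

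Both the structured and the random weights will be handled through the following property. For $B\in C(Y)$ and $q\in\N$, let $B_q:=\E_\nu(B\mid\xi\bmod q)$, which we also view as a sequence of period $q$.

\begin{definition}
A sequence $w$ with extended system $(Y,\nu,S)$ along $\bN$ is \emph{decoupled along $\bN$} if for all $B\in C(Y)$, $f\in\CM$, and $h,h'\in\N$,
\begin{equation}\label{E:decoupled}
\lim_{k\to\infty}\limsup_{l\to\infty}\Big|\lE_{n\in[N_l]}f(n+h)\overline{f(n+h')}\,\big(B(S^n(w,0))-B_{k!}(n)\big)\Big|=0.
\end{equation}
\end{definition}

\begin{proposition}\label{P:decoupled}
If the extended system of $w$ along $\bN$ is ergodic with zero entropy, then $w$ is decoupled along $\bN$.
\end{proposition}

\begin{proof}
Fix $k$. Pass to a subsequence that attains the $\limsup$ and on which the joint distribution of $T^nf$ and $S^n(w,0)$ converges. The limit is a joining $\varrho$ as in Theorem~\ref{T:FH}, and the $\limsup$ equals $|\int F\otimes(B-B_{k!})\,d\varrho|$ with $|F|\leq1$. By ergodicity, every rational eigenfunction of $(Y,\nu,S)$ is a constant multiple of some $e(\alpha\xi)$. So the theorem applies to $B-\E_\nu(B\mid\xi)$. The $\limsup$ is thus at most $\norm{\E_\nu(B\mid\xi)-B_{k!}}_{L^1(\nu)}$, which tends to $0$ by martingale convergence.
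\end{proof}

\subsection{From bad weights to coboundaries}
A \emph{coboundary} is a function $\Phi\circ S-\Phi$ with $\Phi\in L^2(\nu)$.

\begin{proposition}\label{P:key}
Let $w$ be decoupled along $\bN$, with $\int|y(0)|^2d\nu>0$. Suppose that for each $H$ the bound \eqref{E:sigma} holds for all $n$ outside a negligible set. Pass to a subsequence of $\bN$ on which Proposition~\ref{P:structure} applies to $\sigma$. Then $\tau(\Omega)=1$, and for $\nu$-almost every $(y,\xi)$ and every $H$,
\begin{equation}\label{E:key}
\int\Big|\sum_{h=1}^Hy(h)\,g_\omega(\xi+h)\Big|^2d\tau(\omega)\leq C.
\end{equation}
Moreover, $y(0)g_\omega(\xi)$ is a coboundary for almost every $\omega$.
\end{proposition}

\begin{proof}
Let $K_{h,h'}(\xi)$ be the function in \eqref{E:structure}. We integrate \eqref{E:decoupled} against $\sigma$, using Fatou's lemma and bounded convergence. This gives, for every $B\in C(Y)$,
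$$
\lim_{l\to\infty}\int\lE_{n\in[N_l]}f(n+h)\overline{f(n+h')}\,B(S^n(w,0))\,d\sigma(f)
=\lim_{k\to\infty}\int K_{h,h'}B_{k!}\,d\xi=\int K_{h,h'}B\,d\nu.
$$
Let $D\in C(Y)$ be non-negative. Take $B=y(h)\overline{y(h')}D$ and sum over $h,h'\in[H]$. By \eqref{E:sigma}, the sum of the left sides is at most $C\int D\,d\nu$. Since $D$ is arbitrary, $\sum_{h,h'}y(h)\overline{y(h')}K_{h,h'}(\xi)\leq C$ almost everywhere. That is,
$$
\int\Big|\sum_{h=1}^Hy(h)g_\omega(\xi+h)\Big|^2d\tau(\omega)+(1-\tau(\Omega))\sum_{h=1}^H|y(h)|^2\leq C.
$$
This proves \eqref{E:key}. Integrating against $\nu$ and letting $H\to\infty$ gives $\tau(\Omega)=1$.

Finally, recall that if $U$ is unitary and $\sup_H\norm{\sum_{h=1}^HU^h\psi}<\infty$, then $\psi$ is in the range of $U-I$. We apply this to $\psi=y(0)g_\omega(\xi)$ in $L^2(\nu\times\tau)$, with $U$ induced by $S\times\mathrm{id}$, and use Fubini's theorem.
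\end{proof}

\section{Proof of the results for structured weights}

\subsection{Non-exceptional primes}

\begin{proposition}\label{P:local}
Let $(Y,\nu,S)$ be an extended system of $w$, and let $g\colon\hZ\to\S$ be $\theta$-homogeneous. If $\psi:=y(0)g(\xi)$ is a coboundary, then $\theta_p=1$ for every non-exceptional prime $p$.
\end{proposition}

\begin{proof}
Write $\psi=\Phi\circ S-\Phi$. Since (E1) fails, Lemma~\ref{L:symmetry} gives $k\in\N$ such that $R_t$ preserves $\nu$ for $t\in p^k\Z_p$. For these $t$ put $\psi_t:=\psi\circ R_t-\psi$. Then
\begin{equation}\label{E:small}
\sup_{H\in\N}\Big\Vert\sum_{h=0}^{H-1}\psi_t\circ S^h\Big\Vert_2\leq2\norm{\Phi\circ R_t-\Phi}_2\longrightarrow0\quad\text{as }t\to0,
\end{equation}
where the limit follows by approximating $\Phi$ by continuous functions. The invariance also shows that $\E_\nu(|y(0)|^2\mid\xi_p)$ is constant on $p^k\Z_p$. The constant is $\kappa:=\lE_{n\in\bN}|w(p^kn)|^2$, which is positive since (E2) fails.

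Choose $c\in\N$ with $\theta_p=1$ on $1+p^c\Z_p$. Let $j\geq k$ and $t:=p^{j+c}\in\Z_p$. By Lemma~\ref{L:hom}(i),
$$
|\psi_t|=|y(0)|\cdot|\theta_p(\xi_p+t)-\theta_p(\xi_p)|,
$$
and this vanishes unless $p^j\mid\xi_p$. Hence the functions $\psi_t\circ S^h$, $0\leq h<p^j$, have disjoint supports. Substituting $\xi_p=p^j\eta$, we get
$$
\Big\Vert\sum_{h=0}^{p^j-1}\psi_t\circ S^h\Big\Vert_2^2=p^j\norm{\psi_t}_2^2=\kappa\int_{\Z_p}|\theta_p(\eta+p^c)-\theta_p(\eta)|^2\,d\eta.
$$
The right side does not depend on $j$, so by \eqref{E:small} it is zero. By continuity, $\theta_p(n+p^c)=\theta_p(n)$ for all $n\in\N$. Thus $\theta_p(p^cn)=\theta_p(p^c)$, that is, $\theta_p(n)=1$, for all $n\in\N$. Since $\Q^+$ is dense in $\Q_p^\times$, we conclude that $\theta_p=1$.
\end{proof}

\subsection{Two lemmas on sequences}

\begin{lemma}\label{L:blocks}
A bounded sequence $v$ has essentially bounded sums along $\bN$ if and only if, for some $K>0$, all the sets
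$$
E_H:=\Big\{n\in\N\colon\Big|\sum_{h=1}^Hv(n+h)\Big|>K\Big\},\qquad H\in\N,
$$
are negligible along $\bN$. If such a sequence is recurrent, then its partial sums are bounded.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, put $n_0:=0$, and let $n_{i+1}$ be the least $n>n_i$ with $|\sum_{n_i<k\leq n}v(k)|>K$, stopping if there is none. Change $v(n_{i+1})$ so that the sum over $(n_i,n_{i+1}]$ becomes zero. The new partial sums are bounded by $K$. The $n_i$ with $i\geq1$ and $n_{i+1}-n_i\leq H$ lie in $E_1\cup\cdots\cup E_H$. The others form a set of upper logarithmic density at most $1/H$. Since $H$ is arbitrary, the set of changes is negligible.

If $v$ is recurrent, then for each $H$ there are $n\notin E_H$ with $(v(n+h))_{h\in[H]}$ arbitrarily close to $(v(h))_{h\in[H]}$. So $|\sum_{h=1}^Hv(h)|\leq K$.
\end{proof}

\begin{lemma}\label{L:TK}
Let $z_p\in\S$ satisfy $\sum_p|1-z_p|^2/p<\infty$, and put $f_{>x}(n):=\prod_{p>x}z_p^{v_p(n)}$. Then
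$$
\lim_{x\to\infty}\limsup_{N\to\infty}\lE_{n\in[N]}|f_{>x}(n+1)-f_{>x}(n)|=0.
$$
\end{lemma}

\begin{proof}
Write $z_p=e(\beta_p)$ with $|\beta_p|\leq1/2$. By the Tur\'an--Kubilius inequality, the additive function $\sum_{p>x}\beta_pv_p(n)$ has variance $O(\sum_{p>x}\beta_p^2/p)$ on every interval $[N]$. This gives the claim for Ces\`aro averages, and hence for logarithmic ones.
\end{proof}

\subsection{Proof of Theorems~\ref{T:TE} and \ref{T:main}}
By Proposition~\ref{P:decoupled}, Theorem~\ref{T:main} is a special case of the next result.

\begin{theorem}\label{T:decoupled}
The conclusions of Theorem~\ref{T:main} hold for every bad weight that is decoupled along $\bN$.
\end{theorem}

\begin{proof}
If $\int|y(0)|^2d\nu=0$, then everything holds with $f=\chi=1$, by Lemma~\ref{L:blocks}. Otherwise we apply Propositions~\ref{P:reduction}, \ref{P:key}, and \ref{P:local}. After discarding a null set of $\omega$, every $y(0)g_\omega(\xi)$ is a coboundary, and every $\theta_\omega$ is trivial at the non-exceptional primes.

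\emph{Part (i).} Fix one $\omega$, and write $g,\theta$ for $g_\omega,\theta_\omega$. Let $f\in\CM$ be the restriction of $\theta$ to $\N$. The product of the ramified $\theta_p$ defines a Dirichlet character $\chi$ whose modulus is composed of the ramified primes. For unramified $p$ we have $f(p)=\chi(p)\theta_p(p)$. So $f(p)=\chi(p)$ at the non-exceptional primes, and the series in \eqref{E:main} converges by Lemma~\ref{L:hom}(ii).

For large $x$ we have $f=\theta_{\leq x}\,f_{>x}$ on $\N$, with $z_p=\theta_p(p)$. Since $\theta_{\leq x}$ is continuous almost everywhere,
$$
\lE_{n\in\bN}\Big|\sum_{h=1}^H(\theta_{\leq x}w)(n+h)\Big|^2=\int\Big|\sum_{h=1}^Hy(h)\,\theta_{\leq x}(\xi+h)\Big|^2d\nu.
$$
Let $x\to\infty$, using Lemma~\ref{L:TK} on the left and Lemma~\ref{L:hom}(ii) on the right. We find that the average in \eqref{E:main} exists and equals $\int|\sum_{h=1}^Hy(h)g(\xi+h)|^2d\nu$. This is bounded in $H$, because $y(0)g(\xi)$ is a coboundary.

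\emph{Part (ii).} Here every $g_\omega$ is constant, by Lemma~\ref{L:hom}(i). So \eqref{E:key} becomes
\begin{equation}\label{E:Linfty}
\Big|\sum_{h=1}^Hy(h)\Big|\leq\sqrt C\quad\nu\text{-almost everywhere, for every }H.
\end{equation}
Hence Lemma~\ref{L:blocks} applies to $w$, with $K=\sqrt C+1$. This also covers the recurrent case.

\emph{Part (iii).} No prime satisfies (E1). For all but finitely many $p$, Lemma~\ref{L:symmetry}(i) applies with $k=0$; then $\xi_p$ is independent of $y$, and (E2) fails. So the set $\CP$ of exceptional primes is finite, and for some $k\in\N$ we have $y(0)=0$ almost everywhere on $\{\xi\notin A\}$, where
$$
A:=\{\xi\in\hZ\colon p^k\nmid\xi\text{ for all }p\in\CP\}.
$$
Each $g_\omega$ is a constant multiple of $\prod_{p\in\CP}\theta_{\omega,p}(\xi_p)$, so $g_\omega\one_A$ is locally constant. Hence there are $Q\in\N$ and a set $\Omega_0\subset\Omega$ of positive measure on which $g_\omega\one_A$ lies in the finite dimensional space $V$ of functions of $\xi\bmod Q$. Consider the subspace
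$$
V_0:=\Big\{\varphi\in V\colon\sup_H\Big\Vert\sum_{h=1}^Hy(h)\varphi(\xi+h)\Big\Vert_{L^\infty(\nu)}<\infty\Big\}.
$$
By \eqref{E:key} and the Cauchy--Schwarz inequality, $\int_Eg_\omega\one_A\,d\tau\in V_0$ for every measurable $E\subset\Omega_0$. Applying finitely many linear forms that define $V_0$, we get $g_\omega\one_A\in V_0$ for almost every $\omega\in\Omega_0$.

Fix such an $\omega$. Then $f(n):=\prod_{p\in\CP}\theta_{\omega,p}(n)$ is a modified character, $f\one_A$ is periodic, and $f\one_Aw$ satisfies the criterion of Lemma~\ref{L:blocks}. So does $fw$, with a larger $K$, because $\lE_{n\in\bN}|w(n)|\one_{n\notin A}=0$. If $w$ is recurrent, this last identity forces $w=0$ outside $A$. Then $fw=f\one_Aw$ is recurrent, and so it has bounded partial sums.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:TE}]
Let $w$ be bad, and take $C$ from Proposition~\ref{P:reduction}. By Lemma~\ref{L:symmetry}(ii), every extended system of $w$ is of the form $\nu_0\times m_{\hZ}$, and is ergodic with zero entropy. So either $y(0)=0$ almost everywhere, or no prime is exceptional. In both cases \eqref{E:Linfty} holds. Every sequence of intervals has a subsequence on which the extended system exists. Hence the sets $E_H$, with $K=\sqrt C+1$, have logarithmic density zero, and Lemma~\ref{L:blocks} applies. Conversely, a weight with bounded partial sums is bad, as $a=1$ shows.
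\end{proof}

\subsection{Proof of Corollary~\ref{C:examples}}\label{SS:cor}
We use two standard observations.

(a) Suppose that $w(n)=\Psi(n,R^nx_0)$, where $R$ is a uniquely ergodic, totally ergodic, unipotent affine map of $\T^d$, and $\Psi\colon\hZ\times\T^d\to\U$ is continuous almost everywhere. The product of $R$ with the rotation on $\hZ$ is uniquely ergodic and has zero entropy. So $w$ has a unique extended system, and it is a factor of this product.

(b) Suppose that $w$ is a limit of periodic sequences for the seminorm $\limsup_N\E_{n\in[N]}|\cdot|$. These sequences converge in $L^1(\hZ)$ to a function $W$. The unique extended system of $w$ is the image of $m_{\hZ}$ under $\xi\mapsto((W(\xi+h))_{h\in\Z},\xi)$. It is thus isomorphic to the rotation on $\hZ$.

\emph{Parts (i)--(iii).} Let $w(n)=\phi(P(n))$, with $P(n)=n\alpha$ in (ii) and (iii), and $\phi=\one_I-|I|$ in (iii). Write $P=P_1+P_2$, where $P_1$ has rational coefficients and $P_2$ is non-constant with irrational leading coefficient. Modulo $1$, the sequence $P_1(n)$ has some period $q$, and $P_2(n)$ is a coordinate of an orbit $R^nx_0$ as in (a); see the proof of \cite[Proposition 4.2]{F}. So (a) applies, and the Furstenberg system of $w$ is a factor of $\Z/q\Z\times\T^d$. This rules out (E1). Also $\E_{n\in\N}|w(rn)|^2=\int|\phi|^2>0$ for all $r\in\N$, which rules out (E2). Hence Theorem~\ref{T:main}(ii) applies if $w$ is bad.

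In (i), Weyl's theorem shows that $(P(n+h),P(n))$ is equidistributed in $\T^2$ for each $h\in\N$. Therefore
$$
\E_{n\in\N}\Big|\sum_{h=1}^Hw(n+h)\Big|^2=H\int|\phi|^2+H(H-1)\Big|\int\phi\,\Big|^2.
$$
In (ii) the left side is at least $H^2|\int\phi|^2$. In both cases $w$ does not have essentially bounded sums, so it is good. In (iii) the weight is recurrent, as one sees by letting $n\alpha$ approach $0$ from the appropriate side. By the theorem of Hecke, Ostrowski, and Kesten \cite{K}, its partial sums are bounded exactly when $|I|\in\Z+\Z\alpha$.

\emph{Part (iv).} Here (b) applies, with $W(\xi)=\prod_p\one_{p^2\nmid\xi}$. Suppose that the weight is bad. By Propositions~\ref{P:reduction}, \ref{P:decoupled}, and \ref{P:key}, $\psi:=Wg$ is a coboundary on $\hZ$ for some $\theta$-homogeneous $g\colon\hZ\to\S$. Put $\psi_t(\xi):=\psi(\xi+t)-\psi(\xi)$. As in \eqref{E:small}, the sums $\sum_{h=0}^{H-1}\psi_t(\xi+h)$ tend to $0$ in $L^2$, uniformly in $H$, as $t\to0$ in $\hZ$.

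Let $p$ be an odd unramified prime, let $H:=p(p-1)/2$, and let $t$ be the element $H$ of $\Z_p\subset\hZ$. Then $t\to0$ as $p\to\infty$. By Lemma~\ref{L:hom}(i),
$$
|\psi_t(\xi)|=\one_{\xi\equiv0\text{ or }-H\ (p^2)}\prod_{p'\neq p}\one_{p'^2\nmid\xi}.
$$
The $H$ translates of $\psi_t$ therefore have disjoint supports. The squared norm of their sum is $2Hp^{-2}\prod_{p'\neq p}(1-p'^{-2})$, which tends to $6/\pi^2$. This is a contradiction. \qed

\section{Proof of the result for random weights}

\begin{proof}[Proof of Theorem~\ref{T:random}]
Let $\nu_0$ be the two-sided law of the process. By the ergodic decomposition, $(\nu_0\times m_{\hZ})$-almost every $(y,\xi)$ is generic for an ergodic $S$-invariant measure with first marginal $\nu_0$, and lies in its support. Applying $R_{-\xi}$, we see that the same holds for $(y,0)$, for $\nu_0$-almost every $y$. So almost every $y$ is recurrent and has a unique extended system, which is ergodic.

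By Theorem~\ref{T:decoupled}, it remains to show that almost every $y$ is decoupled. The statement on totally ergodic processes then follows from Lemma~\ref{L:symmetry}(ii), since such a process is either zero or has no exceptional primes.

The functions $B$ that satisfy \eqref{E:decoupled} for all $f,h,h'$ form a closed subspace of $C(Y)$. By separability we may therefore fix $h,h'$ and $B=B_0(y)e(\alpha\xi)$, with $B_0\colon\U^\Z\to\U$ continuous and $\alpha\in\Q$. We need a null set that does not depend on $f$.

Let $B^*$ be the conditional expectation of $B_0$ on the Pinsker factor of $\nu_0$. The process $(B^*(T^ny))_n$ is ergodic with zero entropy. By the first paragraph and Proposition~\ref{P:decoupled}, it is almost surely decoupled. So \eqref{E:decoupled} holds for the sequence $B^*(T^ny)e(\alpha n)$ and its averages over residue classes. It is now enough to prove that, for each $\beta\in\Q$, almost surely
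\begin{equation}\label{E:random}
\lim_{N\to\infty}\sup_{f\in\CM}\big|\E_{n\in[N]}f(n+h)\overline{f(n+h')}\,e(\beta n)\,(B_0-B^*)(T^ny)\big|=0.
\end{equation}
Indeed, the case $f=1$ shows that replacing $B^*$ by $B_0$ does not change the averages over residue classes, and the case $\beta=\alpha$ then gives \eqref{E:decoupled} for $B$.

To prove \eqref{E:random} we combine a standard martingale approximation with the counting argument of \cite[Section 5.1]{F}. By the Rokhlin--Sinai theorem \cite{RS}, there are decreasing $\sigma$-algebras $\CF_j=T^{-j}\CF_0$, $j\in\Z$, that generate the full $\sigma$-algebra and whose intersection is the Pinsker $\sigma$-algebra. Thus
$$
B_0-B^*=\sum_{j\in\Z}D_j\quad\text{in }L^1(\nu_0),\qquad D_j:=\E(B_0\mid\CF_j)-\E(B_0\mid\CF_{j+1}).
$$
By the pointwise ergodic theorem, a tail of this series contributes at most its $L^1$ norm to the $\limsup$ in \eqref{E:random}. So we may replace $B_0-B^*$ by a single $D_j$. The functions $D_j\circ T^n$, $n\in\N$, are reverse martingale differences bounded by $2$. By Azuma's inequality, for every $v\colon[N]\to\U$ and $\varepsilon>0$,
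$$
\nu_0\big\{y\colon|\E_{n\in[N]}v(n)D_j(T^ny)|>\varepsilon\big\}\leq4e^{-\varepsilon^2N/32}.
$$
Round the values $f(p)$, $p\leq2N$, to roots of unity of order dividing $\lceil(\log N)^2\rceil$. This changes $f$ by $O(1/\log N)$ on $[2N]$, and leaves only $\exp(O(N\log\log N/\log N))$ possibilities for $f$ on that interval. The union bound and the Borel--Cantelli lemma complete the proof.
\end{proof}

\section{Construction of bad weights}
We prove the three parts of Theorem~\ref{T:examples}. Fix an irrational $\alpha$.

\subsection{Proof of part (i)}
Define $f\in\CM$ by $f(2^j(2m+1)):=(-1)^m$ for $j,m\geq0$, and let
$$
w(k):=(-1)^kf(k)\,e(\lfloor k/2\rfloor^2\alpha).
$$
The values of $fw$ at $2m$ and $2m+1$ cancel, so $w$ is bad. Also, $w(k)$ is an almost everywhere continuous function of $(k,k\alpha/4,k^2\alpha/4)\in\hZ\times\T^2$, so observation (a) of Section~\ref{SS:cor} applies.

Let $h\in\N$, $\epsilon\in\{0,1\}$, and $c:=\lfloor(h+\epsilon)/2\rfloor$. The sequence $w(2m+\epsilon+h)\overline{w(2m+\epsilon)}$ is the product of $e(2cm\alpha)$ with a limit in mean of periodic sequences. So it has mean zero if $c\neq0$. If $c=0$, then $h=1$ and $\epsilon=0$, and the sequence is $-(-1)^mf(m)$. This has mean zero on each set $\{m\colon v_2(m)=j\}$, and hence on $\N$. \qed

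\subsection{Proof of part (ii)}
The weight will be bad for the sequence $a(n):=e(v_2(n)^2\alpha)$. Put
$$
M_J:=\max_{J'\in[J]}\ \sup_{\beta\in\R}\Big|\sum_{j=0}^{J'-1}e(j^2\alpha+j\beta)\Big|.
$$
Then $M_J\geq1$, and $M_J=o(J)$ by Weyl differencing. Let $(J_i,\zeta_i)_{i\in\N}$ list each pair of a positive integer and a root of unity infinitely often. Starting from $q_0=1$, let $Q_i:=2^{J_i}q_{i-1}$, and let $q_i$ be a factorial divisible by $2^{i+2}Q_i$.

The \emph{blocks of level $i$} are the intervals $[n,n+2Q_i)$ with $n\in q_i\N$. Any two blocks are disjoint or nested, and every integer lies in finitely many of them. On each maximal block $[n,n+2Q_i)$, of level $i$, we set
$$
w(n+2^j):=\zeta_i^j/M_{J_i},\qquad w(n+Q_i+2^j):=-\zeta_i^j/M_{J_i},\qquad0\leq j<J_i.
$$
At all other integers we set $w:=0$. At both $k=n+2^j$ and $k=n+Q_i+2^j$ we have $a(dk)=e((j+v_2(d))^2\alpha)$. So the sum of $a(dk)w(k)$ over a maximal block is zero, and its initial segments have modulus at most $2$. Thus $w$ is bad.

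The union of the blocks of level greater than $i$ has upper density at most $\sum_{i'>i}2Q_{i'}/q_{i'}\leq2^{-i-1}$. It is a union of intervals $[n,n+q_i)$ with $q_i\mid n$. Outside it, $w$ eventually agrees with a sequence of period $q_i$, so observation (b) applies. Moreover, the $n\in q_i\N$ for which the block $[n,n+2Q_i)$ is maximal have relative lower density at least $3/4$. In particular, $w$ is non-null.

Suppose that $fw$ has essentially bounded sums for some $f\in\CM$, and let $K$ be as in Lemma~\ref{L:blocks}. Apply Proposition~\ref{P:key} with $\sigma=\delta_f$. Every $\bN$ has a subsequence on which $\tau(\Omega)=1$. By \eqref{E:structure}, the self-correlations of $f$ along this subsequence tend to $1$ as the shift tends to $0$ in $\hZ$. On the other hand, the self-correlations of a non-pretentious multiplicative function all vanish along some $\bN$; see \cite[Proposition C.1]{FLR} or \cite[Theorem 1.2]{KMT}. So $f$ is pretentious, meaning that $\sum_p(1-\operatorname{Re}f(p)\overline{\chi(p)}p^{-it})/p<\infty$ for some Dirichlet character $\chi$ and $t\in\R$.

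Put $z:=f(2)2^{-it}$. We use the concentration estimate \cite[Lemma 2.5]{KMPT}. It says that if $Q$ is divisible by the modulus of $\chi$ and by all primes up to $k$, then
$$
\limsup_{N\to\infty}\E_{m\in[N]}\big|f(Qm+1)-(Qm)^{it}\gamma_N\big|=o_{k\to\infty}(1),
$$
where $\gamma_N$ depends on $Q$ only through its set of prime divisors. Taking $Q=k!$ and $Q=k!/2^j$, we get for each $j\geq0$ that
$$
\lim_{k\to\infty}\limsup_{N\to\infty}\E_{m\in[N]}\big|f(k!m+2^j)-z^jf(k!m+1)\big|=0.
$$
Choose $J$ with $J/M_J>2K+2$, and a root of unity $\zeta$ with $|\sum_{j<J}(\zeta z)^j|\geq J/2$. Take $i$ large with $(J_i,\zeta_i)=(J,\zeta)$. For a set of $n\in q_i\N$ of positive lower density, the block $[n,n+2Q_i)$ is maximal and $\sum_{j<J}|f(n+2^j)-z^jf(n+1)|\leq1$. For these $n$,
$$
\Big|\sum_{h=1}^{2^{J-1}}(fw)(n+h)\Big|\geq\frac{J}{2M_J}-1>K.
$$
This contradicts the choice of $K$. \qed

\subsection{Proof of part (iii)}
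We use a function of the type introduced by Matom\"aki, Radziwi\l\l, and Tao \cite[Appendix B]{MRT}; the Furstenberg systems of such functions are studied in \cite{FLR}. Let $N_0:=1$. Given $f_0(p)\in\S$ for $p\leq N_{l-1}$, Kronecker's theorem provides $t_l>2N_{l-1}$ with $\sum_{p\leq N_{l-1}}|f_0(p)-p^{it_l}|\leq1/l$. Put $N_l:=\lfloor t_l\rfloor$, and $f_0(p):=p^{it_l}$ for $N_{l-1}<p\leq N_l$. This defines $f_0\in\CM$ with
$$
\lE_{n\in[N_l]}|f_0(n)-n^{it_l}|\leq1/l.
$$
The weight $w(n):=(-1)^nf_0(n)$ is bad. Pass to a subsequence $\bN$ on which its extended system exists.

Let $d\geq2$. For $n\geq t_l^{1/d}$ and fixed $h$, the quantity $t_l\log(n+h)$ is within $o(1)$ of its Taylor polynomial of degree $d$ in $h$. So $\nu_0$ gives mass at least $1-1/d$ to the compact invariant set $\{(e(P(h)))_{h\in\Z}\colon\deg P\leq d\}$. This set is a factor of a unipotent automorphism of $\T^{d+1}$, so it has zero topological entropy. Hence $\nu_0$ and $\nu$ have zero entropy.

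Next fix $h\in\N$, $\beta\in\R$, and $\delta>0$, and let $t_l^\delta\leq X\leq t_l^{1-\delta}$. For $k\geq2$, the $k$-th derivative of $\varphi(x):=\frac{t_l}{2\pi}\log(1+h/x)+\beta x$ has size comparable to $t_lX^{-k-1}$ on $[X,2X]$. Take the least $k\geq2$ with $t_lX^{-k-1}\leq X^{-1/2}$; it is bounded in terms of $\delta$. Then $t_lX^{-k-1}$ is at least $X^{-2+\delta}$ if $k=2$, and at least $X^{-3/2}$ otherwise. By van der Corput's $k$-th derivative test, the sum of $e(\varphi(n))$ over any subinterval of $[X,2X]$ is $o(X)$ as $l\to\infty$. Letting $\delta\to0$, we get
$$
\lE_{n\in\bN}\,w(n+h)\overline{w(n)}\,e(\beta n)=0.
$$

Now let $f$ and $\chi$ satisfy the first condition in \eqref{E:main}. For large $x$, the function $f$ is the product of a modified character and the function $f_{>x}$ of Lemma~\ref{L:TK}, with $z_p=f(p)\overline{\chi(p)}$. By that lemma, $f(n+h)\overline{f(n)}$ is a limit of periodic sequences in logarithmic mean. Hence the self-correlations of $fw$ vanish along $\bN$, and the average in \eqref{E:main} equals $H$. \qed

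\end{document}
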